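\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\F}{\overline F}
\newcommand{\law}{\overset{\mathrm{Law}}{=}}
\newcommand{\Gum}{\mathrm{MDA}_{\mathrm{Gumbel}}}
\newcommand{\Wei}{\mathrm{MDA}_{\mathrm{Weibull}}}
\newcommand{\Fre}{\mathrm{MDA}_{\mathrm{Fr\acute{e}chet}}}

\title{Yaglom limits of self-similar Markov processes by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas and Rivero proved that a positive self-similar Markov process absorbed at $0$ has a Yaglom limit exactly when its extinction time lies in a maximum domain of attraction, and they identified the limit in the Gumbel, Weibull and Fr\'echet cases. We give a short proof of their theorems. The difficult case is the Gumbel one, which requires estimates on the tail of the exponential functional of a subordinator. We write the conditional tail as a first passage probability and bound it on both sides by stopping Wald's martingale. The argument uses no density, treats all drifts and killing rates together, and needs none of the regularity conditions previously imposed on the L\'evy measure. In particular, every non-increasing positive self-similar Markov process that reaches $0$ has a Yaglom limit.
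\end{abstract}

\section{Introduction and main results}

Let $X$ be a positive self-similar Markov process, with law $\p_x$ when started from $x>0$, which is absorbed at $0$ at an almost surely finite time $T_0$. Replacing $X$ by a power of itself, we take the index of self-similarity to be $1$. Let $t_F\in(0,\infty]$ be the right endpoint of the law of $T_0$ under $\p_1$. We consider two kinds of probability measures on $(0,\infty)$.
\begin{enumerate}
\item[$\bullet$] A measure $\mu$ is \emph{quasi-stationary} if $\p_\mu(X_t\in\cdot\mid t<T_0)=\mu$ for every $t<t_F$.
\item[$\bullet$] A measure $\nu$ is a \emph{Yaglom limit} if, for some positive function $g$,
\[
\p_1\left(\frac{X_t}{g(t)}\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\uparrow t_F]{}\nu\qquad\text{weakly}.
\]
Here $\nu$ is allowed to be a point mass in $(0,\infty)$.
\end{enumerate}
Both were characterized by Haas and Rivero \cite{HR}. Our aim is a much shorter proof of their main results.

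\medskip

By Lamperti's theorem \cite{Lamperti}, under $\p_1$ we may write $X_t=\exp(\xi_{\tau(t)})$. Here $\xi$ is a L\'evy process, sent to $-\infty$ at its lifetime $\zeta\le\infty$, and
\[
A_u=\int_0^u e^{\xi_v}\,\mathrm dv,\qquad \tau(t)=\inf\{u:A_u>t\}.
\]
The extinction time is the exponential functional $I=A_\infty$. We put $\F(t)=\p(I>t)$.

We call $X$ \emph{monotone} if its paths are non-increasing, that is, if $-\xi$ is a possibly killed subordinator. Then $\e[e^{s\xi_u}]=e^{-u\phi(s)}$ for $s>0$, where
\[
\phi(s)=q+ds+\int_0^\infty(1-e^{-sx})\,\Pi(\mathrm dx).
\]
We write $\overline\Pi(x)=\Pi(x,\infty)$. If $q=0$ and $\Pi=0$, then $X_t=(1-dt)^+$. In this deterministic case the Yaglom limit is trivial, with $g(t)=1-dt$, while the constant $I$ lies in no domain of attraction. \textbf{We exclude the deterministic case, except in Theorem \ref{th:QS}.} Since
\[
\frac{\phi(s)}{s}=d+\int_0^\infty e^{-sx}\big(q+\overline\Pi(x)\big)\,\mathrm dx,
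\]
the function
\[
\Psi(s):=\frac{s}{\phi(s)},\qquad s>0,
\]
is then continuous and strictly increasing, with limit $1/d\in(0,\infty]$ at infinity. \textbf{We denote its inverse by $\varphi$.} We write $\varphi_{\Pi,q}$ for the inverse obtained in the same way from the killing rate $q$, the L\'evy measure $\Pi$ and zero drift.

For $\gamma>0$, let $\mathbf e$, $\mathbf B_\gamma$ and $\mathbf P_\gamma$ be random variables with respective tails $e^{-x}$, $(1-x)_+^\gamma$ and $(1+x)^{-\gamma}$, $x\ge0$. If $U$ is one of them, $\mu_I^{(U)}$ denotes the law of a positive variable $Y$ such that
\begin{equation}\label{facto}
YI\law U,\qquad Y\text{ independent of }I.
\end{equation}
The existence and uniqueness of this law are part of each statement in which it appears. The three maximum domains of attraction are denoted by $\Gum$, $\Wei$ and $\Fre$.

\begin{theorem}\label{th:QS}
$X$ has a quasi-stationary distribution if and only if it is monotone. Its quasi-stationary distributions are then the images of $\mu_I^{(\mathbf e)}$ under the maps $x\mapsto\lambda x$, $\lambda>0$.
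\end{theorem}

We turn to Yaglom limits. The next three theorems together show that \emph{$X$ has a Yaglom limit if and only if $I$ lies in one of the three domains of attraction}.

\begin{theorem}\label{th:G}
$I\in\Gum$ if and only if $X$ is monotone and either $d=0$ or $\Pi$ is infinite. In that case $t_F=1/d$ and
\[
\p_1\left(\frac{\varphi(t)X_t}{t}\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\uparrow t_F]{}\mu_I^{(\mathbf e)}.
\]
The factor $\varphi(t)/t$ equals $\varphi_{\Pi,q}(t)/t$ if $d=0$, and is equivalent to $d\,\varphi_{\Pi,0}\big(t/(1-dt)\big)$ if $d>0$.
\end{theorem}

This contains Theorems 1.2 and 1.4 of \cite{HR}. The convergence is proved there under the \emph{positive increase} condition
\begin{equation}\label{H}
\liminf_{x\to0}\frac{x\overline\Pi(x)}{\int_0^x\overline\Pi(u)\,\mathrm du}>0,
\end{equation}
and, when $d>0$, under the further condition that the upper limit of this ratio is less than $1$. We need neither.

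\begin{corollary}\label{cor:unscaled}
The laws $\p_1(X_t\in\cdot\mid t<T_0)$ converge to a probability measure on $(0,\infty)$ as $t\uparrow t_F$ if and only if $X$ is monotone, $d=0$ and $\Pi$ is finite. The limit is then the image of $\mu_I^{(\mathbf e)}$ under $x\mapsto x/(q+\Pi(0,\infty))$.
\end{corollary}

\begin{theorem}\label{th:W}
$I\in\Wei$ if and only if $X$ is monotone, $d>0$ and $\Pi$ is finite. In that case $t_F=1/d$ and, with $\gamma=(q+\Pi(0,\infty))/d$,
\[
\p_1\left(\frac{X_t}{1/d-t}\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\uparrow 1/d]{}\mu_I^{(\mathbf B_\gamma)}.
\]
\end{theorem}

\begin{theorem}\label{th:F}
$I\in\Fre$, that is, $\F$ is regularly varying at infinity with some index $-\gamma<0$, if and only if $X$ is not monotone and has a Yaglom limit. In that case
\[
\p_1\left(\frac{X_t}{t}\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\to\infty]{}\mu_I^{(\mathbf P_\gamma)},
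\]
and moreover $\e[e^{\gamma\xi_1}]\le1<\e[e^{\beta\xi_1}]$ for every $\beta>\gamma$.
\end{theorem}

Theorem \ref{th:QS}, Corollary \ref{cor:unscaled} and Theorems \ref{th:W} and \ref{th:F} correspond to Theorem 1.1, Corollary 1.3 and Theorems 1.5 and 1.6 of \cite{HR}. The last of these also records that $\F$ is regularly varying with index $-\gamma$ in each of the following situations:
\begin{enumerate}
\item[(i)] $\xi_1$ is non-lattice, $\e[e^{\gamma\xi_1}]=1$ and $\e[\xi_1^+e^{\gamma\xi_1}]<\infty$;
\item[(ii)] $\zeta=\infty$, $\e[e^{\gamma\xi_1}]<1$, $\e[\xi_1]\in(-\infty,0)$ in case $\gamma\le1$, and, as $t\to\infty$,
\[
\frac{\p(\xi_1>t+s)}{\p(\xi_1>t)}\to e^{-\gamma s}\quad(s\in\mathbb R),\qquad \frac{\p(\xi_2>t)}{\p(\xi_1>t)}\to2\,\e[e^{\gamma\xi_1}].
\]
\end{enumerate}
These two criteria are theorems of Rivero \cite{R05,R07,R12}. They are quoted without proof in \cite{HR}, and we do the same; nothing below depends on them. Apart from standard facts on L\'evy processes and martingales, our proofs use only the classical extreme value theory stated in Section \ref{secEVT}.

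\medskip

The main work in \cite{HR} lies in the Gumbel case. It starts from an integral equation for the density of $I$ \cite{CPY,PRS}, and checks von Mises' condition by running iteration schemes for two hazard rates, first without drift and then with drift. For $d=0$, the required tail estimate also follows from the exact asymptotics found later by Haas \cite{Haas}, who refines the iteration, and by Minchev and Savov \cite{MS}, who apply the saddle point method to Bernstein-gamma functions; see also the survey \cite{MSsurvey}. Those asymptotics are much finer than ours. They are also harder to prove, and they assume (\ref{H}). To our knowledge, Theorem \ref{th:G} is new without that assumption.

We replace this analysis by the inequalities
\begin{equation}\label{sandwich}
\Big(\frac tz\Big)^{r}-\Big(\frac t{\Psi(r)}\Big)^{r}\ \le\ \p(I>z\mid I>t)\ \le\ \Big(\frac tz\Big)^{\varphi(t)},
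\end{equation}
valid for every $r>0$, every $t$ in the domain of $\varphi$ and every $z>t$. Each side takes one application of the optional stopping theorem. Choosing $r$ slightly larger than $\varphi(t)$ then gives the Gumbel limit.

The tools behind (\ref{sandwich}) come from risk theory. The expression of a ruin probability through the law of a perpetuity is due to Harrison \cite{Harrison} and Paulsen \cite{Paulsen}; see \cite{BHL} for a recent treatment by duality. Bounding it with an exponential martingale is Gerber's approach to Lundberg's inequality \cite{Gerber}, and $\varphi(t)$ plays the part of a local adjustment coefficient in the sense of Asmussen and Nielsen \cite{AN}. From \cite{HR} we keep the idea of passing through the residual lifetime of $I$, and of removing the factor $I$ with Mellin transforms. Section \ref{secBack} carries out this reduction in a shortened form.

\section{Background and preliminary results}\label{secBack}

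We write $\Rightarrow$ for convergence in law. For $0<t<t_F$, let $I_t$ have the law of $I-t$ given $I>t$, and let $Y_t$ have the law of $X_t$ under $\p_1(\,\cdot\mid t<T_0)$.

\subsection{Exponential functionals of L\'evy processes}

If $S$ is a stopping time, the strong Markov property gives, on $\{S<\zeta\}$,
\begin{equation}\label{markov}
I=A_S+e^{\xi_S}\tilde I,
\end{equation}
where $\tilde I$ is a copy of $I$ independent of the past at time $S$. Since $\{\tau(t)<\zeta\}=\{I>t\}$, the choice $S=\tau(t)$ yields the identity of Haas and Rivero,
\begin{equation}\label{residual}
I_t\law Y_t\,I\qquad\text{with independent factors}.
\end{equation}
The following facts are known \cite{CPY,BLM,HR}, and quick to prove.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[\rm(i)] If $X$ is monotone, then $\e[I^n]=\Psi(1)\cdots\Psi(n)$ for all $n\ge1$, and $t_F=1/d$.
\item[\rm(ii)] If $X$ is not monotone, then $\e[I^n]=\infty$ for large $n$. In particular $t_F=\infty$.
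\item[\rm(iii)] The law of $I$ has no atom.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By independence of increments,
\[
\e[I^n]=n!\int_{0<u_1<\dots<u_n}\e\big[e^{\xi_{u_1}+\dots+\xi_{u_n}}\big]\,\mathrm du_1\cdots\mathrm du_n=\frac{n!}{\phi(1)\cdots\phi(n)}.
\]
Hence $t_F=\lim_n\e[I^n]^{1/n}=\lim_n\Psi(n)=1/d$.

(ii) Here $\p(\xi_1>0)>0$, so $\e[e^{n\xi_1}]>1$ for large $n$. By (\ref{markov}), $\e[I^n]\ge\e[e^{n\xi_1}]\,\e[I^n]$, which forces $\e[I^n]=\infty$.

(iii) Suppose that $x$ is an atom of maximal mass $m$. For $0<t<x$, (\ref{residual}) gives
\[
m=\F(t)\,\p\big(I=(x-t)/Y_t\big)\le \F(t)\,m,
\]
with $Y_t$ independent of $I$. Thus $\F(t)=1$ for all $t<x$. So $x$ is the left endpoint of the support, and is therefore the only atom of mass $m$. Equality in the display now forces $X_t=1-t/x$ almost surely, which is the excluded deterministic case.
\end{proof}

By (i) and (\ref{facto}), in the monotone case the $n$th moments of $\mu_I^{(\mathbf e)}$ and $\mu_I^{(\mathbf B_\gamma)}$ are $\prod_{i=1}^n\phi(i)$ and $\prod_{i=1}^n\phi(i)/(i+\gamma)$, whenever these laws exist.

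\subsection{Extreme value theory}\label{secEVT}

The following statements hold for any positive random variable $I$ with a continuous distribution function and right endpoint $t_F$. See Balkema and de Haan \cite{BdH}, Pickands \cite{Pickands}, and \cite[Sections 3.3 and 3.4]{EKM}.
\begin{enumerate}
\item[(E1)] The three domains of attraction are disjoint. As $t\uparrow t_F$:
\begin{enumerate}
\item[--] $I\in\Gum$ if and only if $I_t/g(t)\Rightarrow\mathbf e$ for some positive function $g$;
\item[--] $I\in\Wei$ if and only if $t_F<\infty$ and $I_t/(t_F-t)\Rightarrow\mathbf B_\gamma$ for some $\gamma>0$;
\item[--] $I\in\Fre$ if and only if $t_F=\infty$ and $I_t/t\Rightarrow\mathbf P_\gamma$ for some $\gamma>0$, that is, $\F$ is regularly varying with index $-\gamma$.
\end{enumerate}
\item[(E2)] If $I\in\Gum$, all positive moments of $I$ are finite.
\item[(E3)] If $t_F=\infty$ and $I_t/g(t)$ converges to a law without atoms for some positive function $g$, then $I\in\Gum$ or $I\in\Fre$.
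\end{enumerate}

\subsection{From residual lifetimes to Yaglom limits}

\begin{proposition}\label{prop:key}
Let $U$ be one of $\mathbf e$, $\mathbf B_\gamma$, $\mathbf P_\gamma$. At most one law solves {\rm(\ref{facto})}. If $I_t/g(t)\Rightarrow U$ as $t\uparrow t_F$, then a solution $\mu_I^{(U)}$ exists, and the law of $Y_t/g(t)$ converges to it.
\end{proposition}

\begin{proof}
For real $\theta$, the Mellin transform $\e[U^{i\theta}]$ equals, respectively,
\[
\Gamma(1+i\theta),\qquad\frac{\Gamma(1+i\theta)\Gamma(1+\gamma)}{\Gamma(1+\gamma+i\theta)},\qquad\frac{\Gamma(1+i\theta)\Gamma(\gamma-i\theta)}{\Gamma(\gamma)}.
\]
It never vanishes. So (\ref{facto}) implies $\e[I^{i\theta}]\neq0$ and $\e[Y^{i\theta}]=\e[U^{i\theta}]/\e[I^{i\theta}]$, which proves uniqueness. If $I_t/g(t)\Rightarrow U$, then (\ref{residual}) gives
\[
\e\big[(Y_t/g(t))^{i\theta}\big]\,\e[I^{i\theta}]\longrightarrow\e[U^{i\theta}].
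\]
Again $\e[I^{i\theta}]\ne0$, so the first factor converges to the continuous function $\e[U^{i\theta}]/\e[I^{i\theta}]$. L\'evy's continuity theorem, applied to $\ln(Y_t/g(t))$, completes the proof.
\end{proof}

It therefore suffices to find the limit law of $I_t$. We do so for monotone $X$ in Sections \ref{secG} and \ref{secW}. The converse implications in Theorems \ref{th:G} and \ref{th:W} follow by exclusion, at the start of Section \ref{secF}.

\section{Yaglom limits: Gumbel cases}\label{secG}

Throughout this section $X$ is monotone.

\subsection{The conditional tail as a first passage probability}

Fix $0<t<z$ with $t<t_F$, and set
\[
Z_u=e^{-\xi_u}(z-A_u)\quad(u<\zeta),\qquad Z_u=+\infty\quad(u\ge\zeta),\qquad S=\inf\{u\ge0:Z_u\le t\}.
\]
Thus $Z_u$ is the value that the functional restarted at time $u$ must exceed in order that $I>z$.

\begin{lemma}\label{lem:passage}
We have $Z_S=t$ on $\{S<\infty\}$, and $\F(z)/\F(t)=\p(S<\infty)$.
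\end{lemma}

\begin{proof}
The process $Z$ starts from $z>t$, and while it is positive it can only jump upwards. Hence $Z_S=t$ when $S<\infty$. If $I>z$, then $A_u=z$ for some $u<\zeta$, so $Z_u=0$ and $S<\infty$. On $\{S<\infty\}$ we have $S<\zeta$, and (\ref{markov}) reads $I-z=e^{\xi_S}(\tilde I-t)$. Therefore $\F(z)=\p(S<\infty)\,\p(\tilde I>t)$.
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $s>0$ and $b=\Psi(s)$. Then
\[
\frac{\F(z)}{\F(t)}\le\Big(\frac tz\Big)^s\quad\text{if }b\le t,\qquad\qquad
\frac{\F(z)}{\F(t)}\ge\frac{(t/z)^s-(t/b)^s}{1-(t/b)^s}\quad\text{if }b>z.
\]
\end{proposition}

\begin{proof}
Put $p=\p(S<\infty)$, and consider Wald's martingale
\[
N_u=\exp\big(s\xi_u+u\phi(s)\big),
\]
which is $0$ from time $\zeta$ on. It has mean $1$. Its almost sure limit $N_\infty$ is $0$, because $\Psi(s/2)<\Psi(s)$ gives $\e[N_u^{1/2}]=e^{u(\phi(s)/2-\phi(s/2))}\to0$.

For $u\le S$ with $u<\zeta$, we have $\ln(z-A_u)=\ln z-\int_0^u\mathrm dv/Z_v$, that is, $\xi_u=\ln(z/Z_u)-\int_0^u\mathrm dv/Z_v$. Since $s=b\,\phi(s)$, it follows that
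\begin{equation}\label{wald}
N_u=\Big(\frac z{Z_u}\Big)^s\exp\left(\phi(s)\int_0^u\Big(1-\frac b{Z_v}\Big)\,\mathrm dv\right).
\end{equation}

Suppose that $b\le t$. The integrand in (\ref{wald}) is non-negative up to time $S$, so $N_S\ge(z/t)^s$ on $\{S<\infty\}$. By optional stopping, $1\ge\e[N_S]\ge(z/t)^sp$.

Suppose that $b>z$, and let $T\le S\wedge\zeta$ be the exit time of $Z$ from $(t,b)$. The integrand is negative before $T$, so
\[
N_u\le(z/Z_u)^s\le(z/t)^s\qquad\text{for all finite }u\le T.
\]
The stopped martingale is thus bounded, and $\e[N_T]=1$. On $\{S=\infty\}$, either $T=\infty$ and $N_T=0$, or $Z_T\ge b$ and $N_T\le(z/b)^s$. Hence
\[
1\le(z/t)^s\,p+(z/b)^s(1-p).
\]
Solving for $p$ and using Lemma \ref{lem:passage} gives the result.
\end{proof}

This proves (\ref{sandwich}). Take $s=\varphi(t)$ for the upper bound and $s=r$ for the lower bound, which is trivial when $\Psi(r)\le z$.

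\subsection{The limit in Theorem \ref{th:G}}

Assume that $d=0$ or that $\Pi$ is infinite, and fix $c>1$. By monotone convergence, as $s\uparrow\infty$,
\begin{equation}\label{D}
D(s):=\phi(s)-\frac{\phi(cs)}c=\Big(1-\frac1c\Big)q+\int_0^\infty\Pi(\mathrm dx)\int_0^{sx}(e^{-y}-e^{-cy})\,\mathrm dy\ \uparrow\ \Big(1-\frac1c\Big)\big(q+\Pi(0,\infty)\big).
\end{equation}
Also $\Psi(s)\uparrow1/d$. Both limits are positive, and our assumption says that at least one is infinite. As $\Psi(s)/\Psi(cs)=1-D(s)/\phi(s)$, we obtain
\begin{equation}\label{error}
\Big(\frac{\Psi(s)}{\Psi(cs)}\Big)^{s}\le e^{-\Psi(s)D(s)}\xrightarrow[s\to\infty]{}0.
\end{equation}

Now let $t\uparrow t_F=1/d$, so that $s:=\varphi(t)\to\infty$. For $x>0$, apply (\ref{sandwich}) with $z=t(1+x/s)$ and $r=cs$:
\[
\Big(1+\frac xs\Big)^{-cs}-\Big(\frac{\Psi(s)}{\Psi(cs)}\Big)^{cs}\ \le\ \p\Big(\frac{\varphi(t)I_t}t>x\Big)\ \le\ \Big(1+\frac xs\Big)^{-s}.
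\]
The right side tends to $e^{-x}$, and by (\ref{error}) the left side tends to $e^{-cx}$. Since $c>1$ is arbitrary, $\varphi(t)I_t/t\Rightarrow\mathbf e$. Hence $I\in\Gum$ by (E1), and Proposition \ref{prop:key} gives the Yaglom limit.

It remains to check the last sentence of the theorem. The equation $\Psi(s)=t$ is equivalent to $s/(\phi(s)-ds)=t/(1-dt)$, so
\[
\varphi(t)=\varphi_{\Pi,q}\Big(\frac t{1-dt}\Big).
\]
This settles the case $d=0$. If $d>0$, then $1/t\to d$ and $\Pi$ is infinite. Applying (\ref{D}) to $\phi_0(s)=\int_0^\infty(1-e^{-sx})\Pi(\mathrm dx)$, we find for large $s$ that
\[
\frac{\phi_0(cs)+q}{cs}\le\frac{\phi_0(s)}s\le\frac{\phi_0(s)+q}s.
\]
Thus $\varphi_{\Pi,0}\le\varphi_{\Pi,q}\le c\,\varphi_{\Pi,0}$ near infinity, for every $c>1$, and the two functions are equivalent.\qed

\medskip

\noindent\textbf{Remark.} The hazard rate estimates of \cite[Section 3]{HR} follow as well, although we do not need them. The second bound of Proposition \ref{prop:bounds} shows that $\F$ is locally Lipschitz on $(0,t_F)$. Letting $z\downarrow t$ in both bounds gives, at every point of differentiability in the domain of $\varphi$,
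\[
\varphi(t)\le-\frac{t\F'(t)}{\F(t)}\le\frac{r}{1-(t/\Psi(r))^r}\qquad\text{for all }r>\varphi(t).
\]
Take $r=c\varphi(t)$ and use (\ref{error}). In all Gumbel cases we get $-\F'(t)/\F(t)\sim\varphi(t)/t$ along such points, and hence $-\ln\F(t)\sim\int^t\varphi(u)\,\mathrm du/u$, as $t\uparrow t_F$.

\section{Yaglom limits: Weibull cases}\label{secW}

Let $X$ be monotone with $d>0$ and $\Pi$ finite. We prove the limit in Theorem \ref{th:W}. Fix $x\in(0,1)$ and $0<t<1/d$, and define $Z$ and $S$ as above with $z=t+x(1/d-t)$.

Between the jumps of $\xi$, the process $Z$ solves $Z'=dZ-1$, so it moves away from the fixed point $1/d$. In the absence of jumps and killing, $Z_u=1/d-(1/d-z)e^{du}$, which reaches $t$ at the time $u_0$ given by $e^{-du_0}=1-x$. Jumps before $S$ only push $Z$ upwards, so $S\ge u_0$ in all cases. We deduce two things.
\begin{enumerate}
\item[$\bullet$] If there is no jump and no killing in $[0,u_0]$, then $S=u_0<\infty$.
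\item[$\bullet$] If $\xi$ is killed before $u_0$, or $-\xi$ makes a jump larger than $\varepsilon_t:=-\ln(dt)$ before $u_0$, then $Z$ is sent above $te^{\varepsilon_t}=1/d$. It stays there, and $S=\infty$.
\end{enumerate}
By Lemma \ref{lem:passage},
\[
(1-x)^{(q+\Pi(0,\infty))/d}\ \le\ \p\Big(\frac{I_t}{1/d-t}>x\Big)\ \le\ (1-x)^{(q+\overline\Pi(\varepsilon_t))/d}.
\]
As $t\uparrow1/d$ we have $\varepsilon_t\downarrow0$, so $I_t/(1/d-t)\Rightarrow\mathbf B_\gamma$. Hence $I\in\Wei$ by (E1), and Proposition \ref{prop:key} gives the Yaglom limit.\qed

\section{Yaglom limits: Fr\'echet cases and converse statements}\label{secF}

\begin{proof}[End of the proofs of Theorems \ref{th:G} and \ref{th:W}]
If $X$ is not monotone, then $I$ has an infinite moment by Lemma \ref{lem:basic}(ii). By (E1) and (E2), it lies in neither $\Gum$ nor $\Wei$. If $X$ is monotone, it falls under exactly one of Sections \ref{secG} and \ref{secW}, and the domains of attraction are disjoint.
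\end{proof}

\begin{proof}[Proof of Theorem \ref{th:F}]
Suppose that $X$ is not monotone and that $Y_t/g(t)\Rightarrow Y$ with $Y\in(0,\infty)$. By (\ref{residual}), $I_t/g(t)\Rightarrow YI$ with independent factors, and this limit has no atom by Lemma \ref{lem:basic}(iii). We have just seen that $I\notin\Gum$, and $t_F=\infty$. So $I\in\Fre$ by (E3).

Conversely, suppose that $\F$ is regularly varying with index $-\gamma<0$. Then $I$ has an infinite moment, so $X$ is not monotone, by Lemma \ref{lem:basic}(i). Also $I_t/t\Rightarrow\mathbf P_\gamma$, and Proposition \ref{prop:key} gives the Yaglom limit.

Next, (\ref{markov}) gives $\F(t)\ge\e[\F(te^{-\xi_1})]$. Dividing by $\F(t)$ and using Fatou's lemma, we get $\e[e^{\gamma\xi_1}]\le1$.

Finally, suppose that $\e[e^{\beta\xi_1}]\le1$ for some $\beta>\gamma$, and choose $a\in(\gamma,\beta)$. Since $e^{\xi_1}$ is not constant, Jensen's inequality gives $\rho:=\e[e^{a\xi_1}]<1$. Since $e^{\beta\xi}$ is a supermartingale,
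\[
\p(A_1>y)\le\p\Big(\sup_ue^{\xi_u}>y\Big)\le y^{-\beta},
\]
so $\e[A_1^a]<\infty$. Now $I=\sum_{n\ge0}(A_{n+1}-A_n)$, and $\e[(A_{n+1}-A_n)^a]=\rho^n\,\e[A_1^a]$. Hence $\e[I^a]<\infty$, by Minkowski's inequality if $a\ge1$ and by subadditivity if $a<1$. This is impossible for a tail of index $-\gamma>-a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unscaled}]
Suppose that $Y_t$ converges in law to a variable in $(0,\infty)$. Then $X$ has a Yaglom limit, so one of Theorems \ref{th:G}, \ref{th:W} and \ref{th:F} applies. By tightness, the normalization in that theorem stays bounded away from $0$ and $\infty$. This rules out $1/d-t$ and $t$. In the Gumbel case the normalization is $t/\varphi(t)=1/\phi(\varphi(t))\to1/\phi(\infty)$. So $\phi(\infty)<\infty$, which means that $d=0$ and $\Pi$ is finite. Conversely, in that case $\phi(\infty)=q+\Pi(0,\infty)$, and Theorem \ref{th:G} gives the stated limit.
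\end{proof}

\section{Quasi-stationary distributions}

\begin{proof}[Proof of Theorem \ref{th:QS}]
Let $\mu$ be a law on $(0,\infty)$, and let $R\sim\mu$ be independent of $I$. Under $\p_\mu$, the time $T_0$ has the law of $RI$. We claim that $\mu$ is quasi-stationary if and only if $RI\law\lambda\mathbf e$ for some $\lambda>0$.

If $\mu$ is quasi-stationary, the Markov property gives $\p_\mu(T_0>t+u)=\p_\mu(T_0>t)\,\p_\mu(T_0>u)$ for $t<t_F$ and $u\ge0$. So $T_0$ is exponential. Conversely, suppose that $RI\law\lambda\mathbf e$. Given $T_0>t$, the variable $T_0-t$ has the law of $\lambda\mathbf e$ by lack of memory. By the Markov property and scaling, it also has the law of $X_t\tilde I$, with $\tilde I$ an independent copy of $I$. The uniqueness in Proposition \ref{prop:key}, whose proof also covers constant $I$, shows that the conditional law of $X_t$ is $\mu$. This proves the claim.

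It remains to show that $RI\law\mathbf e$ has a solution exactly when $X$ is monotone. A solution forces all positive moments of $I$ to be finite, so $X$ is monotone by Lemma \ref{lem:basic}(ii). For monotone $X$, existence is a theorem of Bertoin and Yor \cite{BY}, and it also follows from the above. In the Gumbel case it is part of Theorem \ref{th:G}. In the Weibull case, multiply a variable with law $\mu_I^{(\mathbf B_\gamma)}$ by an independent Gamma variable $G$ of shape $1+\gamma$, and use $\mathbf B_\gamma G\law\mathbf e$. In the deterministic case take $R=d\,\mathbf e$.
\end{proof}

\section{Examples}

We end with two Gumbel cases that fall outside the hypotheses of \cite{HR}.

\begin{example}
Let $\phi(s)=s/\ln(1+s)$. This is a Bernstein function, because $\ln(1+s)$ is a complete Bernstein function. It has $q=1$ and $d=0$. Condition (\ref{H}) is equivalent to $\limsup_{s\to\infty}s\phi'(s)/\phi(s)<1$ (see \cite{MS}), and it fails here. We have $\varphi(t)=e^t-1$, so
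\[
\p_1\left(\frac{e^tX_t}t\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\to\infty]{}\mu_I^{(\mathbf e)}.
\]
\end{example}

\begin{example}
Let $\phi(s)=s+\ln(1+s)$, which corresponds to a Gamma subordinator with unit drift. The tail $\overline\Pi$ is slowly varying at $0$, so the ratio in (\ref{H}) tends to $1$. Since $\varphi_{\Pi,0}(y)\sim y\ln y$,
\[
\p_1\left(\frac{|\ln(1-t)|}{1-t}\,X_t\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\uparrow1]{}\mu_I^{(\mathbf e)}.
\]
\end{example}

\end{document}
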